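\documentclass[twoside,a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}

\title{A Short Proof of the Holonomic Equivalence Theorem\\ for $C^1$ Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textit{Tlas proved that, for a semi-simple structure group, four properties of a $C^1$ loop are equivalent: its holonomy is trivial for every connection, it is contractible by a $C^1$ homotopy of rank at most one, it factors through a tree, and its transfinite word is reducible. We give a short, self-contained proof. The word and the tree are obtained by cutting the loop with hyperplanes. The homotopy, which is the hard part of the original argument, is given after a reparametrization by a single formula in the height function of the tree. The proof applies to every principal bundle whose structure group, connected or not, has a non-solvable Lie algebra.}
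\end{abstract}

Fix a smooth principal bundle $P\to M$ whose structure group $G$ has Lie algebra $\g$, and put $I=[0,1]$. By a \emph{curve} we shall mean a $C^1$ map $\gamma:I\to M$ with $\dot\gamma(0)=\dot\gamma(1)=0$. The derivative is allowed to vanish elsewhere too. The condition at the endpoints keeps the product $\gamma_1\cdot\gamma_2$ (first $\gamma_1$, then $\gamma_2$, at double speed) within the class. The reverse of $\gamma$ is written $\overline\gamma$.

A connection assigns a parallel transport to every curve. To describe connections by their transports one has to know which curves they fail to tell apart.

\begin{definition}
Two curves with the same initial point and the same final point are holonomically equivalent if every smooth connection on $P$ has the same parallel transport along both.
\end{definition}

Retracing a piece of a curve does not affect transport, and one expects nothing else to go undetected when $G$ is far from abelian. The trouble is that a $C^1$ curve may stop, branch off or meet itself along a Cantor set, so that its retracings cannot be removed one at a time. The earlier results most relevant here are these:

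\begin{itemize}
\item[i-] Chen \cite{chen} showed that iterated integrals determine a piecewise regular curve up to translation and finitely many retracings.
\item[ii-] Ashtekar and Lewandowski \cite{al} treated holonomic equivalence for piecewise analytic loops, by prescribing transports on independent arcs. Spallanzani \cite{spa} treated connected non-solvable groups and piecewise immersed loops (see \cite{abp} for the immersion hypothesis), using the webs of Baez and Sawin \cite{bs}.
\item[iii-] Caetano and Picken \cite{cp} proved that smooth homotopies of rank at most one preserve holonomy.
\item[iv-] Hambly and Lyons \cite{hl} extended Chen's theorem to curves of bounded variation, describing tree-like loops by height functions. L\'evy \cite{levy} showed that these are the loops which can be contracted continuously within their own image.
\item[v-] Tlas \cite{tlas} settled the problem for $C^1$ curves and semi-simple $G$. The later accounts known to us \cite{meneses,abp,bl} quote his theorem or parts of it.
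\item[vi-] Schachermayer, Teichmann and Tissot-Daguette \cite{stt} recently gave an elementary proof of the Hambly--Lyons theorem. Like [i] and [iv], it starts from the vanishing of all iterated integrals rather than from one fixed group, and it does not produce a differentiable homotopy.
\end{itemize}

Our purpose is to give a simpler proof of the theorem in [v]. It states that, for semi-simple $G$, the following conditions on a loop are equivalent (the definitions are given below):

\begin{itemize}
\item[a-] Its transfinite word is reducible to the empty word.
\item[b-] It is thinly homotopic to the constant loop.
\item[c-] Its holonomy is trivial for every smooth connection on $P$.
\item[d-] It factors through a tree.
\end{itemize}

Some comments on the proof:

\begin{itemize}
\item We prove the cycle (a)$\Rightarrow$(d)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a), and use no result of \cite{tlas}. Apart from textbook material, two classical facts are quoted: dendrites are contractible, and principal $\mathfrak{sl}_2$-triples are conjugate. The second is needed only for disconnected $G$.
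\item In \cite{tlas} the tree is built by classifying the regions of a planar diagram and merging some of them. It is then contracted edge by edge, and differentiability is checked case by case. Here the tree is the image of an explicit map, and the contraction is formula (\ref{eq:H}), which refers to no edges or vertices. We do not need, and do not reprove, the intermediate theorem of \cite{tlas} on removing all the whiskers from an arbitrary curve.
\item Several ideas are borrowed. The arcs, the pairing of letters, the coordinates in $l^1$ and the plan of making the loop stop before contracting it come from \cite{tlas}. Height functions come from \cite{hl}, our plain points resemble the regular points of \cite{bs}, and the test connections are in the manner of \cite{al,spa,tlas}. The simplification comes from the use of hyperplanes and from formula (\ref{eq:H}).
\end{itemize}

We embed $M$ in some $\R^n$ and measure lengths there. For a curve $\gamma$ we write $\Gamma=\gamma(I)$ and $C=\{t:\dot\gamma(t)=0\}$, and we let $L(s,t)$ be the length of $\gamma$ between the times $s$ and $t$. A null set is a set of Lebesgue measure zero.

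Call an open set $W\subset I\setminus C$ a \emph{decomposition} of $\gamma$ if it is dense in $I\setminus C$, if $\gamma^{-1}(\gamma(W))=W$, and if $\gamma$ embeds each component of $W$, any two of the images being equal or disjoint. The components are the \emph{letters} and their images are the \emph{arcs}. Since $\gamma$ has finite length, each arc comes from finitely many letters. Each arc is open in $\Gamma$, because its complement is the image of a compact set. The set $\bigcup_{k\geq1}A_k$ of \cite[Theorem 1]{tlas} is a decomposition in this sense, and all that follows is valid for every decomposition.

Given $W$, a linear function $u\neq0$ on $\R^n$ and $y\in\R$, we call the hyperplane $\{u=y\}$ \emph{clean} if $\gamma$ meets it at only finitely many times, each of which lies in $W$ and is a regular point of $u\circ\gamma$.

\begin{theorem}\label{thm:arcs}
Let $\gamma$ be a curve.
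\begin{itemize}
\item[a-] $\gamma$ has a decomposition.
\item[b-] For any decomposition and any $u$, the hyperplane $\{u=y\}$ is clean for a dense set of $y$.
\end{itemize}
\end{theorem}

\begin{proof}
The critical values of $u\circ\gamma$ form a compact null set, so every interval contains a compact interval $Y$ of regular values. The preimage of $Y$ consists of finitely many intervals, each mapped diffeomorphically onto $Y$. Let $t_1,\dots,t_k:Y\to I\setminus C$ be the inverse maps. If $W$ is a decomposition, the sets $t_i^{-1}(W)$ are open and dense in $Y$, so they have a common point. This proves (b).

For (a), call a point of $\Gamma$ \emph{plain} if it has an open neighborhood $U$ in $\Gamma$ such that $\gamma^{-1}(U)$ is a finite disjoint union of open intervals in $I\setminus C$, each mapped homeomorphically onto $U$. Let $W$ be the preimage of the set of plain points. Then $W$ is open and $\gamma:W\to\gamma(W)$ is a covering of a $1$-manifold with finite fibers. A component of $W$ is an open interval, so it cannot finitely cover a circle. It is therefore mapped homeomorphically onto a component of $\gamma(W)$.

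It remains to see that $W$ meets every open interval $J\subset I\setminus C$. Choose $u$ non-constant on $\gamma(J)$, and choose $Y$ as above inside $u(\gamma(J))$. If two of the maps $\gamma\circ t_i$ differ somewhere, they differ throughout a subinterval. After shrinking $Y$ finitely many times, any two of them agree either everywhere or nowhere. Since $u\circ\gamma\circ t_i$ is the identity, their images are then equal or disjoint. So every point of $\Gamma$ lying over the interior of $Y$ is plain, and $J$ meets $W$.
\end{proof}

Fix a decomposition and orient its arcs. A letter with image $E$ is read as $E$ or $E^{-1}$, according to the direction in which $\gamma$ runs. The letters, in their order in $I$, form the transfinite \emph{word} of $\gamma$. Keeping only the letters of finitely many arcs gives a \emph{truncation}, which we regard as an element of the free group on those arcs. Two transfinite words have the same reduced word exactly when all their truncations agree \cite{cc}, so reducibility can be defined as follows.

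\begin{definition}
A loop is a whisker if every truncation of its word is trivial.
\end{definition}

The next two definitions are those of \cite{tlas}.

\begin{definition}
A thin homotopy from $\gamma_1$ to $\gamma_2$ is a $C^1$ map $H:I\times I\to M$ of rank at most one such that $H(\cdot,0)=\gamma_1$, $H(\cdot,1)=\gamma_2$, the maps $H(0,\cdot)$ and $H(1,\cdot)$ are constant, $\partial_tH(t,r)=0$ for $t\in\{0,1\}$, and $\partial_rH(t,r)=0$ for $r\in\{0,1\}$.
\end{definition}

The boundary conditions allow thin homotopies to be stacked and to be placed side by side. They therefore define an equivalence relation $\simeq$ which respects products.

\begin{definition}
A tree is a compact, path-connected and simply connected set $T\subset l^1$ which is the union of a closed totally disconnected set of vertices and countably many segments, the edges. The edges are parallel to pairwise different coordinate axes, their endpoints are vertices, and their interiors meet neither one another nor the vertices. A loop $\gamma$ factors through $T$ if $\gamma=f\circ\tau$ for continuous maps $\tau:I\to T$ and $f:T\to M$ with $\tau(0)=\tau(1)$.
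\end{definition}

The condition $\tau(0)=\tau(1)$ is tacit in \cite{tlas}. Without it every loop would factor through a segment.

\begin{theorem}\label{thm:tree}
Every whisker factors through a tree. Every loop which factors through a tree is thinly homotopic to the constant loop.
\end{theorem}

\begin{proof}
The first assertion is Step 1 and the second occupies Steps 2 to 4. We write $o=\gamma(0)$.

\medskip
\noindent\textit{Step 1: The tree of a whisker.}
\smallskip

Enumerate the arcs. Cancelling the truncation to the first $m$ arcs pairs each of its letters with an inverse letter, in such a way that no two pairs interlace. For each $m$ there are finitely many such pairings, and each restricts to one for $m-1$. By K\"onig's lemma, all the letters can be paired with inverse letters without interlacing.

For a pair $e=(J,J')$, with $J$ before $J'$, let $l_e$ be the length of its arc and put
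\[
x_e(t)=\int_0^t(\mathbf 1_J-\mathbf 1_{J'})\,|\dot\gamma|\ \in[0,l_e],\qquad \tau(t)=(x_e(t))_e\in l^1,\qquad T=\tau(I).
\]
Then $\|\tau(s)-\tau(t)\|\leq L(s,t)$ and $\tau(0)=\tau(1)=0$. We have:

\begin{itemize}
\item[$(*)$] A value in $(0,l_e)$ is taken by $x_e$ at exactly two times, $t\in J$ and $t'\in J'$. They satisfy $\gamma(t)=\gamma(t')$ and $\tau(t)=\tau(t')$.
\end{itemize}

\noindent The first equality holds because $J'$ retraces $J$. The second holds because any other pair has both or neither of its letters between $t$ and $t'$.

On a simple closed curve in $T$, some coordinate would be non-constant and would take an intermediate value at two different points. This is excluded by $(*)$. Being a continuous image of $I$, the set $T$ is thus a locally connected continuum without simple closed curves, that is, a dendrite. Dendrites are absolute retracts \cite[Chapter V]{borsuk}, so $T$ is contractible. Take $\tau(I\setminus W)$ as the set of vertices. It is compact, and it is totally disconnected because it lies in $\prod_e\{0,l_e\}$. The rest of $T$ consists of the disjoint open segments $\tau(J)=\tau(J')$, one in each direction $e$. Hence $T$ is a tree.

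Suppose that $s<t$ and $\tau(s)=\tau(t)$. We claim that $\gamma(s)=\gamma(t)$. If $s$ or $t$ lies in $W$, this is $(*)$. Otherwise the equalities $x_e(s)=x_e(t)$ say that every pair has both or neither of its letters in $(s,t)$. If $\gamma(s)\neq\gamma(t)$, Theorem \ref{thm:arcs} gives a clean hyperplane separating these points, and $\gamma$ crosses it an odd number of times during $(s,t)$. But the crossing times lie in letters, and $(*)$ matches them in pairs. This proves the claim. So $\gamma=f\circ\tau$ for some $f$, which is continuous because $\tau:I\to T$ is a quotient map.

\medskip
\noindent\textit{Step 2: The height function.}
\smallskip

Now let $\gamma=f\circ\tau$ be any factorization through a tree $T$. Then $T$ contains no simple closed curve. Indeed, by compactness the lengths of the edges tend to zero, so the interior of each edge is open in $T$. A simple closed curve cannot lie among the vertices, so it would meet, and hence contain, the interior of an edge. Collapsing the rest of $T$ to a point would map this curve to a circle with degree $\pm1$, contrary to simple connectivity.

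It follows that two points $x,x'$ of $T$ are joined by a unique arc $[x,x']$, which every path from $x$ to $x'$ covers. Applying this repeatedly, we see that $\tau|_{[s,t]}$ visits in order any finite ordered sequence of points of $[\tau(s),\tau(t)]$. So the length of $f$ along that arc is at most $L(s,t)$.

Let $h(t)$ be the length of $f$ along $[\tau(0),\tau(t)]$, and let $F(t,\cdot):[0,h(t)]\to\Gamma$ be this path parametrized by length. Thus $h(0)=h(1)=0$, the map $F(t,\cdot)$ is $1$-Lipschitz, $F(t,0)=o$ and $F(t,h(t))=\gamma(t)$. For $s<t$, the arcs from $\tau(0)$ to $\tau(s)$ and to $\tau(t)$ coincide up to a point $z$, and their remaining parts make up $[\tau(s),\tau(t)]$. In particular $z=\tau(t_1)$ for some $t_1\in[s,t]$. Therefore
\begin{gather}
|h(s)-h(t)|\leq L(s,t),\label{eq:lip}\\
F(s,y)=F(t,y)\quad\text{whenever}\quad 0\leq y\leq\min_{[s,t]}h.\label{eq:same}
\end{gather}

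Each point of $I\setminus C$ has a neighborhood $[s,t]\subset I\setminus C$ on which $\gamma$, and hence $\tau$, is injective. There $\tau$ parametrizes $[\tau(s),\tau(t)]$, so
\[
h(t')=h(t_1)+L(t_1,t')\qquad\text{for } t'\in[s,t].
\]
Consequently the set $V$ of local minimum points of $h$ in $I\setminus C$ has no accumulation point outside $C$. Off $C\cup V$, the function $h$ is $C^1$ with $|\dot h|=|\dot\gamma|\neq0$.

Put $N=h(C\cup V)$. This compact set contains $0$ and $\max h$. It is null, because $V$ is countable and, by (\ref{eq:lip}), the image under $h$ of $\{|\dot\gamma|<\varepsilon\}\supset C$ has measure at most $\varepsilon$. The closed set $K=h^{-1}(N)$ contains $C\cup V$. Moreover $K\setminus C$ is null, since $h$ is a local diffeomorphism off $C\cup V$.

\medskip
\noindent\textit{Step 3: Stopping at the heights in $N$.}
\smallskip

We use the following lemma, whose proof is in the Appendix.

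\begin{lemma}\label{lem:stop}
Let $K\subset I$ be closed, with $C\subset K$ and $K\setminus C$ null. There is an increasing homeomorphism $\sigma$ of $I$ such that $\gamma\circ\sigma$ is a curve, is thinly homotopic to $\gamma$, and has vanishing derivative exactly on $\sigma^{-1}(K)$.
\end{lemma}

Replace $\gamma$ and $\tau$ by $\gamma\circ\sigma$ and $\tau\circ\sigma$. This only reparametrizes $h$ and $F$ in $t$, and we now have $C=h^{-1}(N)$ and $V=\emptyset$. On $C$ we have $\dot h=0$ by (\ref{eq:lip}). Together with Step 2 this gives
\begin{equation}\label{eq:good}
h\in C^1(I),\qquad |\dot h|=|\dot\gamma|,\qquad \dot h(t)=0\iff h(t)\in N.
\end{equation}

\medskip
\noindent\textit{Step 4: The contraction.}
\smallskip

Call the components of $[0,\max h]\setminus N$ \emph{gaps}. For a gap $Y$, of length $|Y|$, let $a_Y(t)$ be the length of $Y\cap[0,h(t)]$. Choose a point $t_*$ where $h$ is largest, and define
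\begin{equation}\label{eq:H}
\rho(t,r)=\sum_Y\frac{a_Y(t)\,a_Y(rt_*)}{|Y|},\qquad H(t,r)=F\big(t,\rho(t,r)\big).
\end{equation}
One may think of $\rho$ as the minimum of $h(t)$ and $h(rt_*)$, smoothed inside each gap. As $N$ is null, $\sum_Ya_Y=h$. Hence $0\leq\rho(t,r)\leq h(t)$, $\rho(t,0)=0$ and $\rho(t,1)=h(t)$. So $H$ is well defined, equals $\gamma$ for $r=1$, and equals $o$ on the other three sides of the square.

The function $\rho$ is $C^1$. Indeed, by (\ref{eq:good}) each $a_Y$ is $C^1$, with derivative $\dot h$ on $h^{-1}(Y)$ and $0$ elsewhere. The sets $h^{-1}(Y)$ are disjoint, and finitely many of them cover the compact set $\{|\dot h|\geq\varepsilon\}$. Since $a_Y\leq|Y|$, both differentiated series converge uniformly. Because $\dot h$ vanishes at $0$, $t_*$ and $1$, the normal derivatives of $\rho$ vanish on the boundary of the square.

Furthermore, $d\rho=0$ wherever $\rho\in N$. For if $\partial_t\rho\neq0$, then $h(t)$ lies in a gap $Y=(p,q)$ and $h(rt_*)>p$. The gaps below $Y$ contribute $p$ to the sum, those above contribute nothing, and $Y$ contributes a number in $(0,q-p)$. So $\rho\in Y$. The case $\partial_r\rho\neq0$ is symmetric.

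We now differentiate $H$ at a point $(t_0,r_0)$. There are two cases.

\begin{itemize}
\item[i-] $\rho(t_0,r_0)$ lies in a gap $Y=(p,q)$. Let $D$ be the component of $\{h>p\}$ containing $t_0$. As $h$ has no critical value in $Y$, it maps an initial interval $D_0$ of $D$ increasingly and diffeomorphically onto $Y$. The map $\xi=\gamma\circ(h|_{D_0})^{-1}$ is $C^1$ and has unit speed. Let $t\in D$ and $y\in Y$ satisfy $y\leq h(t)$, and let $s\in D_0$ have $h(s)=y$. Then $s\leq t$. Also $h\geq y$ on $[s,t]$, since otherwise $h$ would have a local minimum with value in $Y$. By (\ref{eq:same}),
\[
F(t,y)=F(s,y)=\gamma(s)=\xi(y).
\]
So $H=\xi\circ\rho$ near $(t_0,r_0)$.

\item[ii-] $\rho(t_0,r_0)\in N$, so that $d\rho(t_0,r_0)=0$. Let $Q$ be the intersection of $I\times I$ with the closed square of side $\delta$ centered at $(t_0,r_0)$, and let $\mu=\min_Q\rho$. For $(t,r)\in Q$ we have $h(t)\geq\mu$, so by (\ref{eq:same}) the point $F(t,\mu)$ is the same throughout $Q$. All of $H(Q)$ lies within $\max_Q\rho-\mu=o(\delta)$ of this point. Hence $dH(t_0,r_0)=0$.
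\end{itemize}

In both cases $dH$ is a unit vector times $d\rho$. It is continuous at points of the first kind, and also at points of the second kind, since $|dH|=|d\rho|$ everywhere. Thus $H$ is $C^1$, has rank at most one, and inherits the boundary conditions from $\rho$.
\end{proof}

We come to the main result. It covers every semi-simple $G$ of positive dimension.

\begin{theorem}\label{thm:main}
Suppose that $\g$ is not solvable. For a $C^1$ loop $\gamma$ with $\dot\gamma(0)=\dot\gamma(1)=0$, and any decomposition of it, the following are equivalent:
\begin{itemize}
\item[a-] $\gamma$ is a whisker.
\item[b-] $\gamma$ is thinly homotopic to the constant loop.
\item[c-] Every smooth connection on $P$ has trivial holonomy around $\gamma$.
\item[d-] $\gamma$ factors through a tree.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{thm:tree} gives (a)$\Rightarrow$(d)$\Rightarrow$(b).

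\smallskip
For (b)$\Rightarrow$(c) we show that thinly homotopic curves have the same transport. This is the usual curvature argument (cf.\ \cite{cp}), with an approximation because the homotopy $H$ is only $C^1$. Choose smooth maps $H_k\to H$ in $C^1$ which have the same constant values as $H$ on the sides $t=0$ and $t=1$. To get them, approximate $H$ in $\R^n$, subtract the linear interpolation in $t$ of the errors on these sides, and project to $M$ from a tubular neighborhood.

Let $\omega$ be a connection form and $\Omega$ its curvature. Lift all the paths $H_k(\cdot,r)$ and $H(\cdot,r)$ horizontally from one fixed point of $P$. By continuous dependence for differential equations, the lifts satisfy $\tilde H_k\to\tilde H$ uniformly. Since $\omega(\partial_t\tilde H_k)=0$, the structure equation gives
\[
\omega\big(\partial_r\tilde H_k(1,r)\big)=\int_0^1\Omega\big(\partial_t\tilde H_k,\partial_r\tilde H_k\big)\,dt .
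\]
As $\Omega$ is horizontal, the integrand depends only on the point $\tilde H_k$ and on $\partial_tH_k\wedge\partial_rH_k$. The latter tends uniformly to $\partial_tH\wedge\partial_rH=0$. The left side is the velocity of $\tilde H_k(1,r)$ in the fiber over the endpoint, so in the limit $\tilde H(1,r)$ does not depend on $r$.

\smallskip
For (c)$\Rightarrow$(a), suppose that some truncation is non-trivial. By Theorem \ref{thm:arcs} and the compactness of $\Gamma$, a locally finite family of clean hyperplanes, parallel to the coordinate hyperplanes, cuts $\R^n$ into open boxes so small that $P$ is trivial over $M\cap B$ for each box $B$ meeting $\Gamma$. These sets $M\cap B$ are disjoint, so we may fix a trivialization of $P$ over their union $O$. The set $\Gamma\setminus O$ is finite and lies on the arcs.

Choose arcs $E_1,\dots,E_m$ which cover $\Gamma\setminus O$ and give a non-trivial truncation. This is possible because a non-trivial truncation remains so when arcs are added. In each $E_i$ take a relatively compact open subarc $S_i$ containing $E_i\setminus O$. Then $\Gamma\setminus\bigcup S_i$ is a compact subset of $O$, and a partition of unity gives a connection on $P$ which is the product connection near it. Both ends of $E_i$ lie in $O$, so the transport along $E_i$ is an element $c_i\in G$.

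Since $E_i$ is open in $\Gamma$, there is a real one-form $\eta_i$, compactly supported in $O$, whose support meets $\Gamma$ only in the part of $E_i$ after $S_i$, and for which $\int_{E_i}\eta_i=-1$. Given $X_1,\dots,X_m\in\g$, add $\sum X_i\eta_i$ to the connection form in our trivialization. The transport along $E_i$ becomes $e^{X_i}c_i$, while the transport along any piece of $\gamma$ avoiding $E_1,\dots,E_m$ is still the identity. The holonomy around $\gamma$ is therefore
\[
w\big(e^{X_1}c_1,\dots,e^{X_m}c_m\big),
\]
where $w$ is our truncation written from right to left. By Lemma \ref{lem:word} of the Appendix this is non-trivial for some $X_1,\dots,X_m$, so (c) fails.
\end{proof}

Finally, let $\gamma_1$ and $\gamma_2$ be curves with the same initial point $o$ and the same final point, and put $\gamma=\gamma_1\cdot\overline\gamma_2$. Since $\dot\gamma(\frac12)=0$, a decomposition of $\gamma$ gives words for $\gamma_1$ and $\gamma_2$ in a common alphabet.

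\begin{corollary}
If $\g$ is not solvable, the following are equivalent:
\begin{itemize}
\item[a-] $\gamma_1$ and $\gamma_2$ have the same reduced word.
\item[b-] $\gamma_1\simeq\gamma_2$.
\item[c-] $\gamma_1$ and $\gamma_2$ are holonomically equivalent.
\item[d-] $\gamma_1\cdot\overline\gamma_2$ factors through a tree.
\end{itemize}
\end{corollary}

\begin{proof}
Conditions (a), (c) and (d) are those of Theorem \ref{thm:main} for $\gamma$, and (b)$\Rightarrow$(c) was shown in its proof. It remains to deduce (b) from $\gamma\simeq o$. Put $\theta(t)=3t^2-2t^3$. If two $C^1$ maps $\phi_0,\phi_1:I\to I$ agree at $0$ and at $1$, with these values in $\{0,\frac12,1\}$, then $\gamma\big((1-\theta(r))\phi_0(t)+\theta(r)\phi_1(t)\big)$ is a thin homotopy from $\gamma\circ\phi_0$ to $\gamma\circ\phi_1$. This gives $\gamma\circ\theta\simeq\gamma\simeq o$, as well as the first and last steps in
\[
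\gamma_1\simeq(\gamma\circ\theta)\cdot(\gamma_2\circ\theta)\simeq o\cdot(\gamma_2\circ\theta)\simeq\gamma_2 .\qedhere
\]
\end{proof}

\section*{Appendix}

We prove the two lemmas used above. The first is a variant of the reparametrization in \cite{tlas}, and rests on the classical fact that a compact null set is the set of critical values of a monotone $C^1$ function (cf.\ \cite{bn}).

\begin{proof}[Proof of Lemma \ref{lem:stop}]
Let $(a,b)$ be a component of $I\setminus C$. The set $Z=K\cap[a,b]$ is compact and null, and contains $a$ and $b$. Choose $\delta_j\to0$ so that its $\delta_j$-neighborhood has measure at most $2^{-j}$, and put
\[
\lambda(t)=\frac12+\kappa\sum_{j\geq1}\max\Big(0,\,1-\frac{\operatorname{dist}(t,Z)}{\delta_j}\Big).
\]
The sum is integrable, and we choose $\kappa>0$ so that $\int_a^b\lambda=b-a$. The function $\lambda:[a,b]\to[\frac12,\infty]$ is continuous, and is infinite exactly on $Z$. Define $\sigma$ on $[a,b]$ as the inverse of $t\mapsto a+\int_a^t\lambda$. It is $C^1$ there, with derivative $1/(\lambda\circ\sigma)\in[0,2]$, which vanishes exactly on $\sigma^{-1}(Z)$.

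Do this on every component, and let $\sigma$ be the identity on $C$. We obtain an increasing $2$-Lipschitz homeomorphism of $I$. With $\theta(r)=3r^2-2r^3$, the map
\[
\Phi(t,r)=t+\theta(r)\big(\sigma(t)-t\big)
\]
is Lipschitz, is $C^1$ off $C\times I$, and equals $t$ on $C\times I$. Hence $\gamma\circ\Phi$ has differential zero at each point of $C\times I$. Elsewhere its differential is bounded by a constant times $|\dot\gamma\circ\Phi|$, which tends to zero as we approach $C\times I$. So $\gamma\circ\Phi$ is $C^1$. It has rank at most one and satisfies the boundary conditions, so it is a thin homotopy from $\gamma$ to $\gamma\circ\sigma$. The derivative of $\gamma\circ\sigma$ vanishes on $C$ and at the zeros of $\dot\sigma$ outside $C$, that is, exactly on $\sigma^{-1}(K)$.
\end{proof}

The second lemma takes the place of Borel's theorem on word maps, which is used in \cite{tlas}. For connected $G$ it is the known fact that $G$ satisfies no group law (see \cite{spa}).

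\begin{lemma}\label{lem:word}
Suppose that $\g$ is not solvable. Let $w$ be a non-trivial element of the free group of rank $m$, and let $c_1,\dots,c_m\in G$. Then $w(e^{X_1}c_1,\dots,e^{X_m}c_m)\neq1$ for some $X_1,\dots,X_m\in\g$.
\end{lemma}

\begin{proof}
Suppose not. The group $G$ acts by automorphisms on the complexification $\mathfrak s$ of $\g/\operatorname{rad}\g$, a non-zero semi-simple Lie algebra. Let $b_i$ be the automorphism given by $c_i$. The identity
\[
w(g_1b_1,\dots,g_mb_m)=1
\]
holds for $g_i=e^{\operatorname{ad}X_i}$ with $X_i\in\g/\operatorname{rad}\g$. By analytic continuation it holds for all $X_i\in\mathfrak s$, and then for all $g_i$ in the connected complex group $\operatorname{Int}\mathfrak s$ of inner automorphisms. We are therefore free to multiply each $b_i$ on the left by an inner automorphism.

In this way we can make all the $b_i$ fix one $\mathfrak{sl}_2$-triple in $\mathfrak s$. If $G$ is connected this is clear, since the $b_i$ are inner. In general we use Kostant's theorem \cite{kostant}: principal $\mathfrak{sl}_2$-triples exist and form a single orbit of $\operatorname{Int}\mathfrak s$. These are the triples whose nilpotent elements have centralizers of dimension $\operatorname{rank}\mathfrak s$, so every automorphism permutes them, and can be corrected by an inner one so as to fix a given one.

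The $b_i$ now commute with the connected subgroup $S\subset\operatorname{Int}\mathfrak s$ generated by the triple. So $w(g_1,\dots,g_m)\,w(b_1,\dots,b_m)=1$ for all $g_i\in S$. Taking all $g_i=1$ shows that the second factor is $1$, and hence $w$ is identically $1$ on $S^m$. But $S$ is isomorphic to $SL_2(\mathbb C)$ or $PSL_2(\mathbb C)$, and both contain free groups of every finite rank. This is a contradiction.
\end{proof}

\end{document}
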